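# A short proof that random graphs decompose into few cycles and edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korándi, Krivelevich and Sudakov proved that if $np/\log\log n\to\infty$, then with high probability $G\sim G(n,p)$ decomposes into $\mathrm{odd}(G)/2+np/2+o(n)$ cycles and edges. We give a short proof that uses only textbook tools. It needs only $np\to\infty$ and gives an explicit error term.

## 1. Introduction

A *decomposition* of a graph is a partition of its edge set. We write $\mathrm{odd}(G)$ for the number of odd-degree vertices of $G$, $\alpha(G)$ for its independence number, and $\Delta(G)$ for its maximum degree. "Whp" means with probability tending to $1$ as $n\to\infty$.

### Previous results

Erdős and Gallai conjectured that every $n$-vertex graph decomposes into $O(n)$ cycles and edges (see [6]). Conlon, Fox and Sudakov [4] proved this for random graphs, and Bucić and Montgomery [3] proved the bound $O(n\log^* n)$ for all graphs. Proofs of the full conjecture appear in 2026 preprints of Kim [10] and OpenAI [14].

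These results do not give the leading constant for random graphs. It was found by Korándi, Krivelevich and Sudakov [11], who proved the theorem quoted in the abstract. For constant $p\in(0,1)$, Glock, Kühn and Osthus [9] determined the exact optimum, using the Kühn–Osthus theorem on Hamilton decompositions of robust expanders.

To our knowledge, the proof in [11] is the only one covering the whole range of the theorem. The recent work of Lin and Yang [13] on path decompositions uses its constructions as an input. That proof treats three ranges of $p$ and relies on:

- the Knox–Kühn–Osthus theorem on packing Hamilton cycles (an approximate version would suffice);
- the Broder–Frieze–Suen–Upfal theorem on disjoint paths in random graphs;
- Pósa's rotation–extension lemma;
- Tutte's matching theorem, the component structure of sparse random graphs, and the Chung–Lu bound on their diameter.

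### What is new

We prove the following strengthening of the theorem of [11] without using any of the results above.

**Theorem.** *For every $p=p(n)\in[0,1]$, whp $G\sim G(n,p)$ decomposes into at most*
$$\frac{\mathrm{odd}(G)}2+\frac{np}2+3\alpha(G)+O\!\left(\frac{n(\log\log n)^2}{\log n}\right)$$
*cycles and edges. In particular, if $np\to\infty$, then whp $\mathrm{odd}(G)/2+np/2+o(n)$ cycles and edges suffice.*

The second statement follows from the first. Indeed, for $t=\lceil n(np)^{-1/3}\rceil=o(n)$ we have
$$\mathbb P(\alpha(G)\ge t)\le 2^ne^{-p\binom t2}=o(1).$$

The proof sets aside a single random subgraph $R$ of polylogarithmic average degree, and then has three steps.

1. Concatenating perfect matchings between small blocks gives at most $np/2$ cycles whose removal leaves maximum degree $O(n/\log^4n)$.
2. A greedy procedure then covers all but $o(n)$ of the remaining edges outside $R$ with $o(n)$ cycles.
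3. What is left has few short cycles. We correct its parities and repeatedly remove a longest cycle.

Two observations account for most of the simplification. First, parities can be corrected in *every* graph at an extra cost of $3\alpha$ edges (Lemma 1), so we never study the odd vertices of a random graph. Second, we never need to connect prescribed pairs of vertices. In Step 2 we choose the connecting trees first, and then choose paths whose ends attach to them (Lemma 4). For this it is enough that $R$ has edges between any two large sets.

### Sources of ideas

Reserving a sparse random subgraph to close paths into cycles is the strategy of [4, 11]; see also [3, 10]. Counting short cycles, and correcting parities by a matching and a sum of paths modulo $2$, come from [11]. Greedy removal of long cycles goes back to Erdős and Gallai.

Lemma 1 connects a dominating set in the manner of Duchet and Meyniel [5]. Lemma 2 is classical, and Lemma 3 is a standard expansion argument (see [12]). Concatenating matchings along Hamilton paths of blocks is used in [7, 8]. Joining long paths near their ends is familiar from sprinkling arguments such as [1].

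## 2. Notation and tools

A graph is *even* if all its degrees are even. In an even graph, every edge lies on a cycle. *Removing* a cycle means deleting its edges, which preserves the parity of every degree.

Throughout, $n$ is sufficiently large, all estimates are uniform in $p$, and
$$L=\lceil\log_2n\rceil,\qquad \varepsilon=L^{-4},\qquad s=\lceil n/L^{15}\rceil,\qquad q=L^{42}/n .$$
The exponents are not optimised. A graph on $[n]$ is *joined* if it has an edge between any two disjoint sets of $s$ vertices.

We use three textbook facts.

- **Chernoff–Hoeffding bounds** [2]. Let $Z\sim\mathrm{Bin}(N,\rho)$ have mean $\mu$. Then $\mathbb P(Z\le\mu/2)\le e^{-\mu/8}$. Also, each of the events $Z\ge\mu+\varepsilon N$ and $Z\le\mu-\varepsilon N$ has probability at most $e^{-2\varepsilon^2N}$.
- **Bertrand's postulate.** For every integer $N\ge1$ there is a prime in $(N,2N]$.
- **The bipartite factor criterion.** A bipartite graph with sides $A,A'$ of size $m$ has $r$ edge-disjoint perfect matchings if
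$$e(X,Y)\ge r(|X|+|Y|-m)\quad\text{for all }X\subseteq A,\ Y\subseteq A'. \tag{1}$$

For the last fact, direct the edges from $A$ to $A'$ with capacity $1$. Join a source to $A$, and $A'$ to a sink, by arcs of capacity $r$. Condition (1) says that every cut has capacity at least $rm$. An integral maximum flow therefore gives an $r$-regular spanning subgraph, which splits into perfect matchings by Hall's theorem.

## 3. Four deterministic lemmas

**Lemma 1.** *Every graph $F$ can be made even by deleting at most $\mathrm{odd}(F)/2+3\alpha(F)$ edges.*

*Proof.* Take a maximal matching $M$ in the subgraph induced by the odd vertices. The set $S$ of odd vertices missed by $M$ is independent. Extend it to a maximal independent set $I$ of $F$.

Form an auxiliary graph on $I$ by joining vertices at distance at most $3$ in $F$. Every vertex of $F$ is equal or adjacent to a vertex of $I$. Hence two vertices of $I$ in the same component of $F$ are also in the same component of the auxiliary graph. Take a spanning forest of the auxiliary graph, with one tree per component, and replace each of its edges by a path of length at most $3$ in $F$. The resulting subgraph $T$ has at most $3|I|$ edges.

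Each component of $F$ contains an even number of vertices of $S$, so we can pair up $S$ by paths in $T$. The sum modulo $2$ of these paths and $M$ lies in $M\cup T$, and it has odd degree exactly at the odd vertices of $F$. Delete it. ∎

**Lemma 2.** *Let $t\ge1$, and let $F$ have $h$ edges and at most $N$ vertices. If $F$ contains a cycle, but none of length less than $t+2$, then it contains a cycle of length at least $th/(2N)$.*

*Proof.* If $h\le2N$, any cycle will do. Otherwise, repeatedly delete vertices of degree less than $h/N$. This deletes fewer than $h$ edges, so it leaves a subgraph of minimum degree $\delta\ge h/N>2$.

Let $v$ be an end of a longest path in this subgraph. All neighbours of $v$ in the subgraph lie on the path, and any two of them are at least $t$ apart along it. The furthest one closes a cycle of length at least $(\delta-1)t\ge th/(2N)$. ∎

**Lemma 3.** *If $\Gamma$ is joined and $|U|=5s$, then $\Gamma[U]$ contains a rooted tree with at least $s$ vertices and depth at most $L$.*

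*Proof.* For $X\subseteq U$, let $N[X]$ consist of $X$ and its neighbours in $U$. Call $X$ *thin* if $|X|<2s$ and $|N[X]|\le2|X|$. A thin set has fewer than $s$ vertices, because more than $s$ vertices of $U$ lie outside $N[X]$ and $\Gamma$ is joined.

Let $X$ be a largest thin set, possibly empty. Fix $v\in U\setminus X$, and let $Y_j$ be the ball of radius $j$ about $v$ in $\Gamma[U\setminus X]$. If $|Y_j|<s$, then $X\cup Y_j$ has fewer than $2s$ vertices and is not thin. Since $N[X\cup Y_j]\subseteq N[X]\cup Y_{j+1}$, this forces $|Y_{j+1}|>2|Y_j|$.

As $2^L\ge s$, it follows that $|Y_L|\ge s$. Take a breadth-first search tree of $Y_L$ rooted at $v$. ∎

The next lemma is the main one. When the maximum degree is small, a few edges of a joined graph improve the bound $h/(2n)$ from Lemma 2 by a factor $L^2$.

**Lemma 4.** *Let $H$ and $\Gamma$ be edge-disjoint graphs on $[n]$. Suppose that $\Gamma$ is joined, $\Delta(H)\le6\varepsilon n$, and $H$ has $h\ge n/L$ edges. Then $H\cup\Gamma$ contains a cycle with at least $L^2h/(2n)$ edges of $H$ and at most $3L^3$ edges of $\Gamma$.*

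*Proof.* Put $d=h/(2n)$. Let $W$ consist of the $5sL^2=o(n)$ vertices of smallest degree in $H$. They meet at most $2h|W|/n=o(h)$ edges of $H$. By Lemma 3, $\Gamma[W]$ contains vertex-disjoint trees $T_1,\dots,T_{L^2}$, each with at least $s$ vertices and depth at most $L$.

Let $B$ be the set of vertices outside $W$ that, for some $i$, have no $\Gamma$-neighbour in $T_i$. Since $\Gamma$ is joined,
$$|B|\le sL^2=o(h).$$
If $H[B]$ has at least $h/4$ edges, then it contains a cycle. Lemma 2 with $t=1$ then gives one of length at least $h/(8sL^2)\ge L^2d$, and we are done. So assume that $H[B]$ has fewer than $h/4$ edges.

We choose vertex-disjoint paths $P_1,\dots,P_{L^2}$ in $H-W$ one at a time. Each will have both ends outside $B$, and length $\lfloor d\rfloor+1$ or $\lfloor d\rfloor+2$. To find the next path, start from $H$ and make the following deletions.

- Delete $W$ and the vertices of the earlier paths. This loses at most $o(h)+L^2(d+3)\cdot6\varepsilon n=o(h)$ edges, since $h\ge n/L$.
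- Delete the edges inside $B$. This loses fewer than $h/4$ edges.
- Repeatedly delete any vertex outside $B$ of degree at most $d$, and any vertex in $B$ of degree at most $d+1$. This loses at most $dn+|B|=h/2+o(h)$ edges.

Some edge survives, and hence so does some vertex outside $B$. All surviving degrees exceed $d$, so from this vertex we can greedily grow a path of length $\lfloor d\rfloor+1$. If its last vertex is in $B$, that vertex has degree greater than $d+1$, so we can add one more edge. The new end is outside $B$, because no edge inside $B$ survives. This gives the next path.

Finally, for each $i$ modulo $L^2$, the last vertex of $P_i$ and the first vertex of $P_{i+1}$ both have $\Gamma$-neighbours in $T_i$. Connect them through $T_i$, using at most $2L+2\le3L$ edges of $\Gamma$. The paths and trees are pairwise vertex-disjoint, so the result is a cycle. It has more than $L^2d$ edges of $H$ and at most $3L^3$ edges of $\Gamma$. ∎

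## 4. Proof of the theorem

Give each pair of vertices an independent uniform label in $[0,1]$. Let $G$ consist of the pairs with label at most $p$, and let $R$ consist of those with label at most $\min(p,q)$. If $p>q$, then $R\sim G(n,q)$ and $G-R\sim G(n,p-q)$.

Put $g=L/(100\log_2L)$, and call a cycle *short* if its length is less than $g+2$. Whp the following hold.

**(R1)** $R$ has at most $nL^{43}$ edges and at most $\sqrt n$ short cycles.

**(R2)** If $p>q$, then $R$ remains joined after the deletion of any set of at most $nL^{11}$ edges.

Property (R1) follows from Markov's inequality. The expected number of edges is at most $nL^{42}$, and the expected number of short cycles is at most
$$\sum_{3\le j<g+2}(nq)^j\le2L^{42(g+2)}=2L^{84}\,2^{0.42L}=o(\sqrt n).$$
For (R2), the number of edges between two disjoint $s$-sets is binomial with mean $qs^2\ge nL^{12}$. So (R2) fails with probability at most $4^ne^{-nL^{12}/8}=o(1)$.

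If $p\le q$, put $F=G=R$ and go directly to Step 3. In Steps 1 and 2 we assume that $p>q$.

### Step 1. Lowering the maximum degree

*Whp we can remove at most $np/2$ cycles, using at most $2nL^{10}$ edges of $R$ in total, so that the remaining graph has maximum degree at most $6\varepsilon n$.*

By Hoeffding's bound, whp $\Delta(G)\le(p+\varepsilon)n$. So we may assume that $p>5\varepsilon$. Choose an odd prime $k+1$ with $n/(3L^{10})\le k\le n/L^{10}$, and put
$$m=\lfloor n/k\rfloor\in[L^{10},3L^{10}],\qquad r=\lfloor(p-2\varepsilon)m\rfloor .$$

**Blocks.** Partition $[n]$ into blocks $V_1,\dots,V_k$ of size $m$ or $m+1$, indexed by the nonzero residues modulo $k+1$. For $a=1,\dots,k/2$, consider the ordering
$$V_a,\ V_{2a},\ \dots,\ V_{ka}$$
of all the blocks. Two given blocks are consecutive in at most one ordering, since their indices must differ by $\pm a$. A given block occupies a given position $j$ in at most one ordering, since $j$ is invertible modulo $k+1$.

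In each ordering, omit one vertex from every block of size $m+1$. Let the vertices of each such block take turns, so that no vertex is omitted more than $k/m$ times. All these choices are made independently of $G$.

**Matchings.** We claim that whp, in every ordering, $G-R$ has $r$ edge-disjoint perfect matchings between every two consecutive $m$-sets $A,A'$.

For $X\subseteq A$ and $Y\subseteq A'$ we have $|X||Y|\ge m(|X|+|Y|-m)$. So, by (1), it suffices to show that
$$e_{G-R}(X,Y)\ge(p-2\varepsilon)|X||Y|\quad\text{whenever }|X|+|Y|>m .$$
Suppose that the smaller of $X,Y$ has size $x\ge1$. The larger then has more than $m/2$ vertices and misses fewer than $x$ vertices of its side. Thus there are at most $2m^{2x}$ such pairs $X,Y$. As $q\le\varepsilon$, each fails with probability at most $e^{-\varepsilon^2mx}\le e^{-L^2x}$. There are fewer than $n^2$ pairs $A,A'$, so the claim fails with probability at most
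$$2n^2\sum_{x\ge1}\big(m^2e^{-L^2}\big)^x=o(1).$$

**Cycles.** For each ordering and each $j\le r$, take the union of the $j$th matchings between consecutive blocks. This is a system of $m$ vertex-disjoint paths $Q_1,\dots,Q_m$, each passing through all $k$ blocks in order. We obtain $rk/2\le np/2$ edge-disjoint systems.

Treat the systems in turn. For each $i$ modulo $m$, choose an unused edge of $R$ from the last $s$ vertices of $Q_i$ to the first $s$ vertices of $Q_{i+1}$. This is always possible by (R2), since at most $mn/2\le2nL^{10}$ edges are chosen altogether. As $2s<k$, the chosen edges and the subpaths between them form one cycle. It contains every $Q_i$, except possibly for its first $s$ and last $s$ vertices. Remove this cycle.

**Degrees.** A vertex lies on all $r$ cycles of an ordering unless it is omitted, or its block is among the first $s$ or last $s$. This happens in at most $k/m+2s\le\varepsilon k$ orderings. Since $(p-2\varepsilon)n-2k\le rk\le n$, every remaining degree is at most
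$$(p+\varepsilon)n-2r(k/2-\varepsilon k)\le5\varepsilon n+2k\le6\varepsilon n .$$

### Step 2. Covering the edges outside $R$

Let $H$ consist of the remaining edges outside $R$, and let $\Gamma$ consist of the remaining edges of $R$. While $e(H)\ge n/L$ and $\Gamma$ is joined, remove a cycle given by Lemma 4, and update $H$ and $\Gamma$.

Each removal multiplies $e(H)$ by at most $1-L^2/(2n)$. Initially $e(H)\le n^2\le e^{2L}$, so there are $O(n/L)$ removals. They use $O(nL^2)$ edges of $R$.

Steps 1 and 2 together thus use fewer than $nL^{11}$ edges of $R$. By (R2), $\Gamma$ is still joined when the process stops, and therefore $e(H)<n/L$.

Let $F=H\cup\Gamma$ be the remaining graph. It is joined, so $\alpha(F)<2s$. Only cycles have been removed, so $\mathrm{odd}(F)=\mathrm{odd}(G)$.

### Step 3. Decomposing the rest

Whether $p\le q$ or $p>q$, the graph $F$ has at most $n/L$ edges outside $R$, and
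$$\mathrm{odd}(F)=\mathrm{odd}(G),\qquad \alpha(F)\le\alpha(G)+2s .$$
By Lemma 1, we can make $F$ even by removing at most $\mathrm{odd}(G)/2+3\alpha(G)+6s$ single edges.

Next, as long as some cycle is short or has an edge outside $R$, remove it. By (R1), this takes at most $\sqrt n+n/L$ cycles. The remaining graph is even, so each of its edges lies on a cycle. It is therefore a subgraph of $R$ with no short cycles, and it has at most $nL^{43}$ edges.

Now repeatedly remove a longest cycle. The graph stays even, so it has a cycle as long as it has an edge. By Lemma 2 with $t=g$, each removal multiplies the number of edges by at most $1-g/(2n)$. After at most
$$\left\lceil\frac{2n}g\ln\big(L^{44}\big)\right\rceil=O\!\left(\frac{n(\log L)^2}L\right)$$
removals, at most $n/L$ edges remain. Take these as single edges.

The three steps decompose $G$ into at most
$$\frac{np}2+\frac{\mathrm{odd}(G)}2+3\alpha(G)+O\!\left(\frac{n(\log L)^2}L\right)$$
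cycles and edges, which proves the theorem. ∎

## 5. Sharpness

As observed in [11], the main terms are optimal. A decomposition into $a$ single edges and $b$ cycles has $a\ge\mathrm{odd}(G)/2$ and $a+bn\ge e(G)$. Hence whp
$$a+b\ge\frac{\mathrm{odd}(G)}2+\frac{e(G)}n-\frac12=\frac{\mathrm{odd}(G)}2+\frac{np}2-o(n).$$

The $o(n)$ error term does not extend to $p=c/n$ for any fixed $c>0$. In that case, whp a linear number of components are paths with two edges. Each of them needs two single edges but contributes only $1$ to $\mathrm{odd}(G)/2$.
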